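\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\dvec{{\boldsymbol{d}}}
\def\Gd{{\mathcal{G}(\dvec)}}
\def\cC{{\mathcal{C}}}
\def\cD{{\mathcal{D}}}
\def\cE{{\mathcal{E}}}

\title{Edge and vertex connectivity of random graphs with arbitrary given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\dvec$ be a graphical sequence of length $n$ with minimum entry $\delta$ and maximum entry $\Delta$, and let $G$ be a uniformly random simple graph with degree sequence $\dvec$. We prove that if $\delta\geq 3$ then $G$ is $\delta$-edge-connected with probability $1-O(1/n)$. We also prove that $G$ is asymptotically almost surely $(\delta-2)$-connected, provided that the number of vertices of degree less than $n-1$ tends to infinity. Neither result requires a bound on $\Delta$. For fixed $\delta\geq 3$, we show that $G$ is asymptotically almost surely $\delta$-connected whenever $\Delta=o(n^{1-1/(\delta-1)})$, and that this condition is best possible. The previous condition, due to {\L}uczak, was $\Delta\leq n^{0.01}$.
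\end{abstract}

\section{Introduction}\label{s:introduction}

The \emph{connectivity} $\kappa(G)$ and \emph{edge connectivity} $\lambda(G)$ of a graph $G$ are the least numbers of vertices and of edges, respectively, whose deletion disconnects $G$. (By convention $\kappa(K_n)=n-1$.) A graph with minimum degree $\delta$ satisfies $\kappa(G)\leq\lambda(G)\leq\delta$. We ask how close these inequalities are to equality for a typical graph with a given degree sequence, when the degrees may be as large and as irregular as we like.

First we fix some notation. All graphs are simple. Let $\dvec=\dvec(n)=(d_1,\ldots,d_n)$ be a graphical sequence with
\[ \Delta=d_1\geq d_2\geq\cdots\geq d_n=\delta\geq 1, \]
and let $\Gd$ be the set of graphs on $[n]=\{1,\ldots,n\}$ in which each vertex $v$ has degree $d_v$. Put
\[ M=\sum_{v=1}^n d_v,\qquad J=\sum_{v=1}^{\Delta}d_v. \]
Let $n_\delta$ be the number of entries of $\dvec$ which equal $\delta$, and let $n_*$ be the number which are less than $n-1$. In all probabilistic statements $G$ is a uniformly random element of $\Gd$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to 1 as $n\to\infty$.

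Our main result places no condition on the maximum degree, and allows $\delta$ to depend on $n$.

\begin{theorem}\label{main}
The following hold, with absolute implicit constants.
\begin{itemize}
\item[\emph{(a)}] If $\delta\geq 3$ then $\lambda(G)=\delta$ with probability $1-O(1/n)$.
\item[\emph{(b)}] If $n_*\geq 1$ then $\kappa(G)\geq\delta-2$ with probability $1-O(n_*^{-1/2})$.
\end{itemize}
\end{theorem}

Part (a) fails for $\delta=2$, since a random 2-regular graph is a.a.s.\ disconnected. Joining $\delta-2$ new vertices to each other and to every vertex of such a graph shows that $\delta-2$ cannot be increased in (b). The parameter $n_*$ is also needed: if the complement of $G$ has eight vertices of degree 4 and no other edges, then with constant probability these edges form $K_{4,4}$, and then $\kappa(G)=\delta-3$.

A graph with $k<n$ vertices of degree $n-1$ is $k$-connected, so we have the following corollary.

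\begin{corollary}\label{k-conn}
Let $k\geq 3$ be fixed. Then $G$ is a.a.s.\ $k$-edge-connected if and only if $\delta\geq k$ for all large $n$. If $\delta\geq k+2$ then $G$ is a.a.s.\ $k$-connected.
\end{corollary}

Theorem~\ref{main} leaves three possible values for $\kappa(G)$. The next result shows how large $\Delta$ must be before the two smaller values can occur.

\begin{theorem}\label{thresholds}
Suppose that $n\to\infty$.
\begin{itemize}
\item[\emph{(a)}] If $\delta\geq 3$ is fixed and $\Delta=o(n)$ then a.a.s.\ $\kappa(G)\geq\delta-1$.
\item[\emph{(b)}] If $\delta\geq 3$ is fixed and $\Delta=o(n^{1-1/(\delta-1)})$ then a.a.s.\ $\kappa(G)=\delta$.
\item[\emph{(c)}] If $\delta=\delta(n)$ is arbitrary and $\Delta\leq n^{1-160/\delta}$ then a.a.s.\ $\kappa(G)=\delta$.
\end{itemize}
For every fixed $\delta\geq 3$ and $c>0$, statements \emph{(a)} and \emph{(b)} become false if the conditions on $\Delta$ are weakened to $\Delta\leq cn$ and $\Delta\leq cn^{1-1/(\delta-1)}$, respectively.
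\end{theorem}

For a wide class of sparse sequences we can decide exactly when $G$ is a.a.s.\ $\delta$-connected. Define
\[ \Psi=\frac{n_\delta^2}{n^{2\delta-1}}\sum_{\substack{T\subseteq[n]\\ |T|=\delta-1}}\ \prod_{u\in T}d_u^2. \]

\begin{theorem}\label{criterion}
Let $\delta\geq 3$ be fixed, and suppose that $M=O(n)$, $\Delta=o(n)$ and $J\leq M/4$. Then a.a.s.\ $\kappa(G)=\delta$ if and only if $\Psi\to 0$. If $J=o(M)$ and $\Psi\to\infty$ then a.a.s.\ $\kappa(G)=\delta-1$.
\end{theorem}

For example, consider the power law sequence $d_v=\lfloor\delta(n/v)^{1/(\tau-1)}\rfloor$ with $2<\tau<3$, where $d_1$ is increased by 1 if the sum is odd. Here $M=O(n)$, $J=o(M)$ and $\Psi=\Theta\bigl(n(\Delta/n)^{2\delta-2}\bigr)$. Hence the connectivity is a.a.s.\ $\delta$ when $\tau>2+1/(2\delta-3)$, and is a.a.s.\ $\delta-1$ when $\tau<2+1/(2\delta-3)$.

We do not determine which of the three values $\kappa(G)$ takes for every sequence.

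\subsection{History}\label{s:history}

Edmonds~\cite{Edmonds} proved in 1964 that every graphical sequence with $\delta\geq 2$ has at least one $\delta$-edge-connected realisation. Theorem~\ref{main}(a) says that when $\delta\geq 3$, almost every realisation has this property.

The first result for random graphs with given degrees is due to Wormald~\cite{Wormald}, who showed that a.a.s.\ $\kappa(G)=\delta$ when $\delta\geq 3$ and $\Delta$ is bounded. {\L}uczak~\cite{Luczak} allowed the degrees to grow. In our notation he proved the following.

\begin{theorem}[{\cite{Luczak}}]
If $\delta\geq 3$ and $\Delta\leq n^{0.01}$ then a.a.s.\ $\kappa(G)=\delta$.
\end{theorem}

As far as we know, this has remained the best result of its kind for general irregular sequences, for both $\kappa$ and $\lambda$. Theorem~\ref{thresholds} replaces $n^{0.01}$ by $o(n^{1/2})$ for all $\delta\geq3$ (use (b) when $\delta<320$ and (c) otherwise), and gives the optimal range for each fixed $\delta$. Larger degrees have been treated for regular graphs by Cooper, Frieze and Reed~\cite{CFR} and by Krivelevich et al.~\cite{KSVW}. Gao, Isaev and McKay~\cite{GIM} treated sequences whose entries are asymptotically equal and much larger than $\log n$.

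More is known about whether $G$ is connected: see Federico and van der Hofstad~\cite{FH} and Gao and Ohapkin~\cite{GO}. The closest results to ours are two recent ones which need no bound on $\Delta$. Addario-Berry and Crudele~\cite{AC} proved that if $\delta\geq 3$ then a.a.s.\ $G$ is connected and has diameter $O(\log n)$. Addario-Berry, Reed and Yuan~\cite{ARYuan} bounded the probability that $G$ is disconnected in terms of the numbers of vertices of small degree, obtaining $O(n^4/M^6)$ when $\delta\geq 3$. A union bound over the deleted vertices turns their estimates into the a.a.s.\ form of Theorem~\ref{main}(b) for the first few values of $\delta$. In general there are too many sets which could be deleted. Moreover, deleting $\delta-2$ or $\delta-1$ vertices can create many vertices of degree 1 or 2.

\subsection{The model, a first estimate and an outline of the proof}\label{s:model}

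Write $\Gamma(v)$ for the set of neighbours of $v$, and let $\Gamma[v]=\Gamma(v)\cup\{v\}$. The number of edges between disjoint sets $S$ and $R$ is denoted by $e(S,R)$. We write $z_+=\max\{z,0\}$, and logarithms are natural. When proving asymptotic bounds we assume that $n$ is large.

We will often fix a set $T\subseteq[n]$ and \emph{expose} $T$: that is, condition on the set of edges of $G$ which meet $T$. This determines the degree sequence of $G-T$, and $G-T$ is then uniformly distributed over the graphs with that degree sequence.

A \emph{switching} in a graph is given by a 4-tuple $(x,a,y,b)$ of distinct vertices such that $xa$ and $yb$ are edges while $xb$ and $ya$ are not. It replaces $xa,\,yb$ by $xb,\,ya$, and so preserves all degrees. The use of switchings to estimate probabilities in $\Gd$ goes back to McKay~\cite{McKay}. We need one estimate of this kind from the literature. (It is the case of the cited theorem in which no edges are forbidden, with the upper bound slightly weakened.)

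\begin{lemma}[{\cite[Theorem 1]{GO}}]\label{GO}
Let $F$ be a graph on $[n]$ with degrees $f_1,\ldots,f_n$ such that $\Pr(F\subseteq G)>0$, and let $u,v$ be distinct vertices which are not adjacent in $F$. Put $M'=M-2|E(F)|$ and $D=(d_u-f_u)(d_v-f_v)$. If $M'>3J+8\Delta$ then
\[
\Bigl(1-\frac{2J+6\Delta}{M'}\Bigr)\frac{D}{M'+D}\leq\Pr(uv\in G\mid F\subseteq G)\leq\frac{D}{M'-3J-8\Delta}.
\]
\end{lemma}

A \emph{separation} of $G$ is a partition $(S,T,R)$ of $[n]$ such that $|T|\leq\delta-1$, the graph $G-T$ is disconnected, and $S$ is the vertex set of a smallest component of $G-T$. (The set $T$ may be empty.) If $\kappa(G)<\delta$ then there is a separation with $|T|=\kappa(G)$. We always write
\[ s=|S|,\qquad r=|R|,\qquad N=s+r. \]
When $|T|\leq\delta-1$, every vertex of $G-T$ has positive degree in $G-T$. Such a vertex is called \emph{light} if this degree is 1 or 2.

The complement of $G$ has degrees $\bar d_v=n-1-d_v$, maximum degree $\Lambda=n-1-\delta$ and degree sum $\bar M=\sum_v\bar d_v$. Every separation satisfies
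\begin{equation}\label{sizes}
N\geq\Lambda+2,\qquad \Lambda/2+1\leq r\leq\bar d_x\leq\Lambda\quad\text{for all } x\in S.
\end{equation}
Also $\bar M\geq n$ if $\Delta\leq n-2$. We begin with the case in which the complement is sparse.

\begin{lemma}\label{complement}
If $\Delta\leq n-2$ and $\bar M\geq 100\Lambda^2$ then the probability that $G$ has a separation with $s\geq 4$ is $O(1/n)$.
\end{lemma}

\begin{proof}
By (\ref{sizes}) we may assume that $\Lambda\geq4$, and such a separation gives a copy of $K_{4,\ell}$ in the complement, where $\ell=\max\{4,\lceil\Lambda/2\rceil\}$. The complement is uniformly random given its degrees. Apply Lemma~\ref{GO} to it, one edge at a time. Since $8\ell+3\Lambda^2+8\Lambda\leq\bar M/2$, a given copy is present with probability at most the product of $2\bar d_u\bar d_v/\bar M$ over its edges $uv$. Put $z=\Lambda^2/\bar M\leq 1/100$. Using $\sum_v\bar d_v^{\,i}\leq\bar M\Lambda^{i-1}$ and $\ell!\geq(\Lambda/(2e))^\ell$, the expected number of copies is at most
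\[
(\bar M\Lambda^{\ell-1})^4\,\frac{(\bar M\Lambda^3)^\ell}{\ell!}\Bigl(\frac{2}{\bar M}\Bigr)^{4\ell}
\leq\Lambda^4\,87^\ell z^{3\ell-4}
\leq\Lambda^4z\,(87z)^\ell
\leq\frac{\Lambda^6\,(0.87)^{\Lambda/2}}{\bar M},
\]
which is $O(1/n)$.
\end{proof}

In Section~\ref{s:switchings} we fix a cut and compare the numbers of graphs with $j$ and with $j+2$ edges across it. Switching across a cut is a familiar idea: it is used in~\cite{Edmonds}, and for random graphs with unrestricted degrees in~\cite{ARYap,FJP,JPRR}. The difficulty is that a few edges between vertices of high degree can block most of the switchings. We avoid this by weighting the switchings so that all vertices have the same influence, whatever their degrees. The size of the cut can then be compared with a binomial random variable, and the comparison is strong enough for a union bound over all cuts even when $\delta=3$. This proves Theorem~\ref{main}(a). In Section~\ref{s:vertex} we rule out separations with at most one light vertex, and deduce Theorems~\ref{main}(b) and~\ref{thresholds}(c). The remaining statements require a closer study of light vertices, which is carried out in Section~\ref{s:fixed}.

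\section{The switchings}\label{s:switchings}

The three lemmas of this section will be applied both to $G$ and to $G-T$. So let $S$ and $R$ be any disjoint nonempty sets, let $(d_v)$ be any graphical sequence of positive integers indexed by $S\cup R$, and consider a uniformly random graph with these degrees. Let $\cC_j$ be the set of such graphs with $e(S,R)=j$. Given a positive integer $k$, define
\[
k_v=\min\{k,d_v\},\qquad K_S=\sum_{x\in S}k_x,\qquad K_R=\sum_{y\in R}k_y,\qquad
\mu=\frac{K_S}{s}+\frac{K_R}{r}-k.
\]
Note that $\mu=k$ if all degrees are at least $k$. Finally, put
\[ \theta=\frac{N}{\sqrt{sr}},\qquad L=\frac{\mu sr}{N}. \]

\begin{lemma}\label{ratio}
For all $j\geq 0$ we have
\begin{equation}\label{ratio1}
(j+1)(j+2)\,|\cC_{j+2}|\geq\theta^2\,(L-j)_+^2\,|\cC_j|.
\end{equation}
If $k=3$ and at least $r'$ vertices of $R$ have degree $3$ or more, then also
\begin{equation}\label{ratio2}
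(j+1)(j+2)\,|\cC_{j+2}|\geq(K_S-j)_+\,(r'-j)_+\,|\cC_j|.
\end{equation}
\end{lemma}

\begin{proof}
Consider switchings $(x,a,y,b)$ with $x,a\in S$ and $y,b\in R$. These take graphs in $\cC_j$ to graphs in $\cC_{j+2}$. Give such a switching the weight
\[ \frac{k_x}{d_x}\cdot\frac{k_y}{d_y}\leq 1. \]
A switching which produces a given graph in $\cC_{j+2}$ is determined by the ordered pair $(xb,ya)$ of distinct edges between $S$ and $R$. Hence the total weight of all switchings from $\cC_j$ is at most $(j+1)(j+2)|\cC_{j+2}|$.

Now fix a graph in $\cC_j$, and let $c_v$ be the number of neighbours of $v$ on the opposite side of the cut. Given $x\in S$ and $y\in R$, at least $d_x-c_x-c_y$ vertices $a\in S$ are adjacent to $x$ and not to $y$. Similarly, at least $d_y-c_x-c_y$ vertices $b\in R$ are adjacent to $y$ and not to $x$. Any such $a$ and $b$ give a switching. Since $(k_v/d_v)(d_v-c)\geq k_v-c$ for $c\geq0$, the total weight of the switchings in this graph is at least
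\begin{equation}\label{forward}
\sum_{x\in S}\sum_{y\in R}(k_x-c_x-c_y)_+\,(k_y-c_x-c_y)_+.
\end{equation}
Both $k_x$ and $k_y$ are at least $k_x+k_y-k$. The average of $k_x+k_y-k-c_x-c_y$ over all pairs $(x,y)$ is $\mu-j/s-j/r$. By convexity of $z\mapsto z_+^2$, the sum (\ref{forward}) is therefore at least
\[ sr\Bigl(\mu-\frac{jN}{sr}\Bigr)_+^2=\theta^2(L-j)_+^2, \]
which proves (\ref{ratio1}).

For (\ref{ratio2}), keep only those $y$ with $k_y=3$ and $c_y=0$. There are at least $r'-j$ of them. Each contributes $\sum_x(k_x-c_x)_+(3-c_x)_+\geq (K_S-j)_+$ to (\ref{forward}), because $k_x>c_x$ implies $3-c_x\geq1$.
\end{proof}

Next we sum these ratios. The important feature of the following bound is that the exponent $3\mu/8$ exceeds 1 when $\mu$ is close to 3 or larger.

\begin{lemma}\label{cut}
If $N\geq 4$ then for every integer $h\geq0$,
\[ \Pr\bigl(e(S,R)\leq h\bigr)\leq N^{2h+2}\binom{N}{s}^{-3\mu/8}. \]
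\end{lemma}

\begin{proof}
We may assume that $\mu>0$. Note that $2\leq\theta\leq N-1$. Put $\alpha=s/N$, so that $\alpha(1-\alpha)=\theta^{-2}$. The inequality $\log(1/z)\leq(1-z)/\sqrt z$ for $0<z<1$ gives
\[ \frac{\log(1/z)}{1-z}=\log(1/z)+\frac{z\log(1/z)}{1-z}\leq\log(1/z)+\sqrt z. \]
Using this with $z=\alpha$ and $z=1-\alpha$ in the entropy bound for binomial coefficients, we find that
\[
\log\binom Ns\leq\frac{sr}{N}\left(\frac{\log(1/\alpha)}{1-\alpha}+\frac{\log(1/(1-\alpha))}{\alpha}\right)
\leq\frac{sr}{N}\bigl(2\log\theta+\sqrt2\,\bigr).
\]
The function $\frac83\log(1+\theta)-2\log\theta$ is minimised at $\theta=3$, where its value is $1.499\ldots>\sqrt2$. Hence $\binom Ns^{3\mu/8}\leq(1+\theta)^L$, and it suffices to prove that
\begin{equation}\label{binomial}
\Pr\bigl(e(S,R)\leq h\bigr)\leq N^{2h}(1+\theta)^{2-L}.
\end{equation}

This is trivial if $L<1$, so suppose that $m=\lfloor L\rfloor\geq1$. Let $\beta_j=\binom mj\theta^j$. The number $e(S,R)$ always has the parity of $\sum_{x\in S}d_x$, and in the rest of the proof $i$ and $j$ range over nonnegative integers of this parity. For $j\leq m$ we have
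\[ \frac{\beta_{j+2}}{\beta_j}=\frac{\theta^2(m-j)(m-j-1)}{(j+1)(j+2)}\leq\frac{\theta^2(L-j)^2}{(j+1)(j+2)}. \]
So (\ref{ratio1}) implies that $|\cC_j|\,\beta_i\leq|\cC_i|\,\beta_j$ whenever $j\leq m$ and $j\leq i$. If $h<m$ then summing over all $j\leq h<i$ and rearranging gives
\[ \Pr\bigl(e(S,R)\leq h\bigr)\leq\frac{\sum_{j\leq h}\beta_j}{\sum_j\beta_j}. \]
This also holds if $h\geq m$, when the right hand side equals 1. The denominator is at least
\[ \tfrac12\bigl((\theta+1)^m-(\theta-1)^m\bigr)\geq(\theta+1)^{m-1}\geq(\theta+1)^{L-2}. \]
Since $\mu\leq K_S/s\leq N-1$, we have $m\theta\leq\mu\sqrt{sr}\leq N^2-1$. Hence the numerator is at most $(1+m\theta)^h\leq N^{2h}$, which proves (\ref{binomial}).
\end{proof}

For small sets $S$ containing vertices of degree 1 or 2, we will use the following bound instead.

\begin{lemma}\label{small}
Let $k=3$, and suppose that at least $N/2+3s$ vertices of $R$ have degree $3$ or more. Then
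\[ \Pr\bigl(e(S,R)=0\bigr)\leq(8s/N)^{K_S/2}. \]
\end{lemma}

\begin{proof}
The assumption implies that $8s\leq N$. Let $q=\lceil K_S/2\rceil\leq2s$. For $0\leq i<q$ we have $K_S-2i\geq q-i$ and $2i<3s$. Applying (\ref{ratio2}) with $j=2i$ for each such $i$ gives $(2q)!\,|\cC_{2q}|\geq q!\,(N/2)^q\,|\cC_0|$. So the probability is at most $(4q/N)^q\leq(8s/N)^{K_S/2}$.
\end{proof}

We can now deal with edge connectivity.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
If $\lambda(G)<\delta$ then $e(S,R)\leq\delta-1$ for some partition $[n]=S\cup R$ with $1\leq s\leq n/2$. When $s\leq\delta$ we have $e(S,R)\geq s(\delta-s+1)\geq\delta$, so in fact $s\geq\delta+1\geq4$. Take $k=\delta$, so that $\mu=\delta$ and $3\mu/8-1\geq\delta/24$. By Lemma~\ref{cut}, the probability that there is such a set $S$ with $s\geq300$ is at most
\[ \sum_{300\leq s\leq n/2}n^{2\delta}\binom ns^{-\delta/24}\leq n^{2\delta+1}\bigl(n^{240}\bigr)^{-\delta/24}=O(1/n). \]

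Now fix $S$ with $\delta+1\leq s<300$. Then $L=\delta s-O(1/n)$ and $\theta^2\geq n/s$. So (\ref{ratio1}) gives $|\cC_j|=O(1/n)\,|\cC_{j+2}|$ for all $j\leq\delta s-1$. Starting from any $j\leq\delta-1$, this can be applied
\[ \Bigl\lceil\frac{\delta s-j}{2}\Bigr\rceil\geq\frac{3(s-1)+1}{2}\geq s+1 \]
times in succession. Hence $\Pr(e(S,R)\leq\delta-1)=O(n^{-s-1})$. There are at most $n^s$ sets of each size $s$, and the result follows.
\end{proof}

\section{Separations with at most one light vertex}\label{s:vertex}

When $\delta$ is large we cannot afford a union bound over all sets $T$. For large $S$, we will use the fact that $T$ is almost determined by the neighbourhood of one vertex. For small $S$, we will perform several switchings at once, in a way which can be undone without knowing $T$.

\begin{lemma}\label{heavy}
If $\Delta\leq n-2$ then the probability that $G$ has a separation with at most one light vertex is $O(n^{-1/2})$.
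\end{lemma}

\begin{proof}
In such a separation $S$ has at least two vertices, so it contains a vertex which is not light, and hence $s\geq4$. By Lemma~\ref{complement} we may assume that $\bar M<100\Lambda^2$. Then $\Lambda>\sqrt n/10$, and at most $200\Lambda$ vertices $v$ satisfy $\bar d_v\geq\Lambda/2$. By (\ref{sizes}), the set $S$ consists of such vertices.

\medskip
\emph{Case 1: $s\geq300$.} For $|T|\leq\delta-1$ and $k\geq3$, let $\cE_{T,k}$ be the event that the second smallest degree of $G-T$ (counting with multiplicity) equals $k$. Expose $T$, and suppose that $\cE_{T,k}$ holds. Every partition $S\cup R$ of $[n]\setminus T$ with $300\leq s\leq r$ then has $\mu\geq k-k/300$, and so $3\mu/8-1\geq k/25$. Also $\binom Ns\geq\binom N{300}\geq n^{125}$, since $N>\sqrt n/10$. By Lemma~\ref{cut}, the conditional probability that $e(S,R)=0$ for one of these partitions is at most
\[ \sum_{300\leq s\leq N/2}N^2\binom Ns^{-k/25}\leq n^{3-5k}. \]

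We claim that in any graph in $\Gd$, the event $\cE_{T,k}$ holds for at most $n^{2k}$ sets $T$. Indeed, some vertex $v\notin T$ has exactly $k$ neighbours outside $T$, and then
\[ |T\setminus\Gamma(v)|\leq(\delta-1)-(\delta-k)=k-1. \]
The set $T$ is determined by $v$, $\Gamma(v)\setminus T$ and $T\setminus\Gamma(v)$, for which there are at most $n\cdot n^k\cdot n^{k-1}$ choices. This proves the claim, which implies that $\sum_T\Pr(\cE_{T,k})\leq n^{2k}$. Therefore Case~1 has probability at most $\sum_{k\geq3}n^{3-3k}=O(n^{-6})$.

\medskip
\emph{Case 2: $4\leq s<300$.} Fix $S$, and let $\mathcal A$ be the set of graphs in $\Gd$ which have a separation $(S,T,R)$ with at most one light vertex. It suffices to prove that
\begin{equation}\label{A-bound}
|\mathcal A|=O(\Lambda^{-s-1})\,|\Gd|,
\end{equation}
since there are at most $(200\Lambda)^s$ relevant sets $S$ of size $s$, and $1/\Lambda=O(n^{-1/2})$.

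Say that a vertex outside $S$ is \emph{mixed} if it is adjacent to some but not all vertices of $S$. Let $G\in\mathcal A$ and fix a separation $(S,T,R)$ as above. Each vertex of $S$ has at least $\delta-s+1$ neighbours in $T$, and so has at most $s-2$ non-neighbours in $T$. Hence $G$ has at most $s^2$ mixed vertices.

The graph $G[S]$ is connected and has at least $(3s-2)/2\geq s+1$ edges. Choose a connected spanning subgraph of $G[S]$ with $s$ edges, orient it so that every out-degree is 1, and choose one further edge of $G[S]$. This gives distinct edges
\[ x_0a_0,\ x_1a_1,\ \ldots,\ x_sa_s \]
of $G[S]$ such that $S=\{x_1,\ldots,x_s\}$ and $x_0=x_1$.

Let $R_0$ be the set of vertices of $R$ which are not light, so that $|R_0|\geq\Lambda/2$ by (\ref{sizes}). For each $y\in R_0$, fix a set $B(y)$ of three neighbours of $y$ in $R$. Consider sequences $(y_0,\ldots,y_s)$ of distinct vertices of $R_0$ such that $y_i\notin B(y_j)$ for all $i,j$. The number of these is
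\[ |R_0|^{s+1}-O(|R_0|^s)=\Omega(\Lambda^{s+1}). \]
For each of them, choose $b_i\in B(y_i)$ for $0\leq i\leq s$ so that $b_0,b_1,b_2$ are distinct, and perform all of the switchings $(x_i,a_i,y_i,b_i)$.

The edges $y_ib_i$ which are removed are distinct, since the $y_i$ are distinct and no $b_j$ equals any $y_i$. For the same reason, the new edges $y_ia_i$ are distinct from each other and from the edges $x_jb_j$. The edges $x_jb_j$ are distinct because $x_1,\ldots,x_s$ are distinct and $b_0\neq b_1$. None of the new edges lies in $G$, as $e(S,R)=0$. So the result is a graph $G'\in\Gd$.

In $G'$, each $y_i$ has exactly one neighbour in $S$. Each $b_i$ has between 1 and $s-1$ neighbours in $S$, since $b_0,b_1,b_2$ are distinct. Thus all of the $y_i$ and $b_i$ are mixed in $G'$, while $G'$ has at most $s^2+2s+2$ mixed vertices in total. Given $G'$, there are therefore $O(1)$ possibilities for the list of switchings, and this list determines $G$ and $(y_0,\ldots,y_s)$. This proves (\ref{A-bound}).
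\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Deleting the $n-n_*$ vertices of degree $n-1$ reduces both the connectivity and the minimum degree by $n-n_*$. It leaves a uniformly random graph on $n_*$ vertices with given degrees, all at most $n_*-2$. If this graph has minimum degree less than 3 then there is nothing to prove. So we may assume that $n_*=n$. If $\kappa(G)\leq\delta-3$ then $G$ has a separation with no light vertex, and Lemma~\ref{heavy} applies.
\end{proof}

Two light vertices $x,x'$ in a separation satisfy $|\Gamma(x)\cup\Gamma(x')|\leq\delta+3$. We now show that there are no such pairs in the range of Theorem~\ref{thresholds}(c).

\begin{lemma}\label{pairs}
If $\Delta\leq n^{1-160/\delta}$ then $\Delta\leq n-2$, and for any distinct vertices $x,x'$,
\[ \Pr\bigl(|\Gamma(x)\cup\Gamma(x')|\leq\delta+3\bigr)\leq4n^{-16}. \]
\end{lemma}

\begin{proof}
Put $t=\log(n/\Delta)$ and $\gamma=1-\Delta/n=1-e^{-t}\geq t/(1+t)$. By assumption $\delta t\geq160\log n$, and so $\delta\geq160$. Hence
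\[ \gamma n\geq\gamma\delta\geq\tfrac12\min\{\delta,\delta t\}\geq80, \]
which gives the first statement.

We may assume that $d_x\leq\delta+3$. Expose $\{x'\}$ and fix $U\subseteq\Gamma(x')\setminus\{x\}$ with $|U|=\delta-1$. From now on we work in $G-x'$, whose degrees lie between $\delta-1$ and $\Delta$. Let $\cD_j$ be the set of possibilities for this graph in which $|U\setminus\Gamma(x)|=j$. Graphs in $\cD_j$ satisfy $|\Gamma(x)\setminus U|\leq j+4$, and the event in the lemma implies that $j\leq3$.

Consider switchings $(x,a,y,b)$ with $a\in U$ and $b\notin U$, which take $\cD_j$ to $\cD_{j+1}$. A graph in $\cD_{j+1}$ arises from at most $(j+1)\Delta(j+5)$ of them, as we see by choosing $a$, $y$ and $b$ in turn. Now fix a graph in $\cD_j$, and put $z_y=|U\setminus\Gamma[y]|$ for each of the $n-2$ vertices $y\neq x$. Given $y$, there are at least $z_y-j$ choices for $a$. Since $y$ has degree at least $|U|$, it has at least $z_y$ neighbours outside $U$, so there are at least $z_y-j-5$ choices for $b$. The average of $z_y$ is at least
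\[ \frac{(\delta-1)(n-3-\Delta)}{n-2}\geq0.9\,\gamma\delta. \]
If $j+5\leq\gamma\delta/5$ then, by convexity, the graph admits at least $(n-2)(0.7\gamma\delta)^2\geq12(n-2)(j+5)^2$ switchings. For these $j$ we obtain
\[ |\cD_j|\leq\frac{\Delta}{12(n-2)}\,|\cD_{j+1}|\leq e^{-(1+t)}\,|\cD_{j+1}|. \]
Starting from any $j\leq3$, this can be applied at least $\gamma\delta/5-8\geq\gamma\delta/10$ times. So the required probability is at most $4e^{-(1+t)\gamma\delta/10}\leq4e^{-\delta t/10}\leq4n^{-16}$.
\end{proof}

Theorem~\ref{thresholds}(c) is obtained by summing the bound of Lemma~\ref{pairs} over all pairs $x,x'$ and applying Lemma~\ref{heavy}.

\section{Fixed minimum degree}\label{s:fixed}

From now on $\delta\geq3$ is fixed, and implicit constants may depend on $\delta$. Put
\[ p_u=(\delta+1)d_u/n,\qquad p=p_1,\qquad \rho=p_1p_2\cdots p_{\delta-1}. \]
The first lemma replaces the upper bound of Lemma~\ref{GO} when $J$ may be large.

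\begin{lemma}\label{edge}
Suppose that $\Delta=o(n)$ and that $n$ is large. Let $F$ be a graph with at most $n/4$ edges such that $\Pr(F\subseteq G)>0$. If $d_x\leq\delta+1$ and $xu\notin F$ then $\Pr(xu\in G\mid F\subseteq G)\leq p_u$.
\end{lemma}

\begin{proof}
Take a graph in $\Gd$ which contains $F$ and $xu$. At least
\[ n-(\Delta+1)-n/2-(\delta+2)\Delta\geq n/3 \]
vertices $y$ lie outside $\Gamma[u]$, meet no edge of $F$, and have no neighbour in $\Gamma[x]$. For each such $y$ and each $b\in\Gamma(y)$, the switching $(x,u,y,b)$ removes $xu$ and preserves $F$. This gives at least $n$ switchings. Any graph is produced by at most $d_xd_u$ of them.
\end{proof}

Let $\sigma$ be the expected number of $(\delta-1)$-subsets of $\Gamma(x)\cap\Gamma(x')$, where $x,x'$ are distinct vertices of degree $\delta$. By symmetry this does not depend on the pair. (If $n_\delta=1$ then let $\sigma=0$.)

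\begin{lemma}\label{light}
If $\Delta=o(n)$ then a.a.s.\ $\kappa(G)\geq\delta-1$. If in addition
\begin{equation}\label{extra}
n_\delta\,\rho=o(\sqrt n\,)\qquad\text{and}\qquad n_\delta^2\,\sigma=o(n),
\end{equation}
then a.a.s.\ $\kappa(G)=\delta$.
\end{lemma}

\begin{proof}
Let $\varepsilon<1/(10\delta)$ be a positive constant, to be chosen later. The letter $C$ denotes a constant which depends only on $\delta$, and which may change from line to line. A light vertex has a neighbour in $T$, so for every $T$ with $|T|\leq\delta-1$ there are at most $\delta\Delta=o(n)$ light vertices.

First consider separations with $s\geq\varepsilon n$. After exposing $T$, apply Lemma~\ref{cut} with $k=3$ and $h=0$. Here $\mu=3-o(1)$, and $\binom Ns\geq2^s$ as $s\leq N/2$. Summing over $S$ and $T$, the probability of such a separation is at most $n^{\delta+3}\,2^{-\varepsilon n/9}=o(1)$.

Now consider a separation with $s<\varepsilon n$. Move to $R$ any vertices of $T$ which have no neighbour in $S$. We still have $e(S,R)=0$. Partition $S$ into sets $A_1$, $A_2$, $A_3$ according to whether the degree in $G-T$ is 1, 2 or at least 3, and write $a_i=|A_i|$. The following properties hold.
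\begin{enumerate}
\item[(i)] Each vertex of $A_1$ has degree $\delta$ in $G$ and is adjacent to all of $T$. If $a_1>0$ then $|T|=\delta-1$.
\item[(ii)] Each vertex of $A_2$ has degree at most $\delta+1$ in $G$, and has at least $\delta-2\geq1$ neighbours in $T$.
\item[(iii)] Each vertex of $S$ has degree less than $s+\delta$ in $G$.
\item[(iv)] If $a_1\leq1$ then $s\geq3$. If $a_1=1$ then $a_3\geq1$, since $G[S]$ has even degree sum.
\end{enumerate}

Fix disjoint sets $A_1,A_2,A_3$, with union $S$, whose sizes and degrees are consistent with (i)--(iv). For $T\subseteq[n]\setminus S$ with $|T|\leq\delta-1$, let $\cE_T$ be the event that every vertex of $T$ has a neighbour in $S$ and that the degrees in $G-T$ induce the given partition of $S$. This event is determined by exposing $T$, and it implies (i) and (ii). When it holds, Lemma~\ref{small} applies to $G-T$ with $K_S=2s+a_3-a_1$. So the conditional probability that $e(S,R)=0$ is at most
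\[ (9s/n)^{s+(a_3-a_1)/2}. \]
By (iii), in any graph the event $\cE_T$ holds for at most $(s+\delta)^{2\delta}\leq C^s$ sets $T$. Hence $\sum_T\Pr(\cE_T)\leq C^s\pi$, where $\pi=\Pr(\bigcup_T\cE_T)$. The number of choices for $(A_1,A_2,A_3)$ with given sizes is at most
\[ \frac{n_\delta^{a_1}\,n^{a_2+a_3}}{a_1!\,a_2!\,a_3!}\leq\Bigl(\frac{n_\delta}{n}\Bigr)^{a_1}\Bigl(\frac{3en}{s}\Bigr)^s. \]
Therefore the probability $P(a_1,a_2,a_3)$ of a separation with these sizes satisfies
\begin{equation}\label{P-bound}
P(a_1,a_2,a_3)\leq C^s\Bigl(\frac{n_\delta}{\sqrt n}\Bigr)^{a_1}\Bigl(\frac sn\Bigr)^{a_3/2}\max\pi,
\end{equation}
where the maximum is over these choices.

We bound $\pi$ by applying Lemma~\ref{edge} one edge at a time. This never involves more than $(\delta+1)s\leq n/4$ edges. Put $\xi=\max\{\sqrt{s/n},\,p\}$.

Suppose that $a_1=0$ and $a_2\geq3$. If $\cE_T$ holds then by (ii), each vertex of $A_2$ is adjacent to all but at most one vertex of $T$. So there are distinct $x,x'\in A_2$ such that every vertex of $T$ with a neighbour in $A_2$ is adjacent to $x$ or $x'$. Choose this pair, in at most $s^2$ ways, and expose it. Each other vertex of $A_2$ must have a neighbour in $(\Gamma(x)\cup\Gamma(x'))\setminus S$, a set of size at most $2\delta+2$. Hence $\pi\leq C^sp^{(a_2-2)_+}$, and this is trivially true also when $a_2\leq2$.

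If $a_1=1$ then we expose the vertex of $A_1$ instead, and (i) gives $\pi\leq C^sp^{a_2}$ in the same way. Substituting into (\ref{P-bound}) and using (iv), we find that
\begin{equation}\label{few}
P(a_1,a_2,a_3)\leq C^s\,\xi^{s-2}\qquad\text{if } a_1\leq1.
\end{equation}

Finally, suppose that $a_1\geq2$ and fix distinct $x,x'\in A_1$. By (i) and (ii),
\[ \pi\leq\sum_{|T|=\delta-1}\Pr\bigl(T\subseteq\Gamma(x)\cap\Gamma(x')\bigr)\,\rho^{a_1-2}(\delta p)^{a_2}=\sigma\,\rho^{a_1-2}(\delta p)^{a_2}. \]
Writing $\xi'=\max\{\xi,\,n_\delta\rho/\sqrt n\}$, we obtain
\begin{equation}\label{many}
P(a_1,a_2,a_3)\leq\frac{n_\delta^2\,\sigma}{n}\,C^s\,(\xi')^{s-2}\qquad\text{if } a_1\geq2.
\end{equation}

Choose $\varepsilon$ so that $C\sqrt\varepsilon\leq1/2$ for the constants in (\ref{few}) and (\ref{many}). For large $n$ we have $\xi\leq\sqrt\varepsilon$ for all $s<\varepsilon n$, while $\xi\to0$ for each fixed $s$. There are at most $(s+1)^2$ triples $(a_1,a_2,a_3)$ with sum $s$. By dominated convergence, the sum of (\ref{few}) over all triples with $3\leq s<\varepsilon n$ tends to zero. This proves the first statement, since $a_1=0$ when $|T|\leq\delta-2$. If (\ref{extra}) holds then also $\xi'\leq\sqrt\varepsilon$ for large $n$, and the sum of (\ref{many}) is $O(n_\delta^2\sigma/n)=o(1)$. This proves the second statement.
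\end{proof}

To show that small separations do occur, we use the second moment method. For a graph $F$ on $[n]$ with degrees $f_v$, let
\[ w(F)=M^{-|E(F)|}\prod_{v}d_v(d_v-1)\cdots(d_v-f_v+1). \]
Note that $w(F\cup F')\leq w(F)\,w(F')$ when $F$ and $F'$ are edge-disjoint. Suppose that $3J+8\Delta\leq0.9M$, that $F$ has $O(1)$ edges, and that every edge of $F$ has an end $v$ with $d_v=\delta$. Then repeated use of Lemma~\ref{GO} gives
\begin{equation}\label{subgraph}
\Pr(F\subseteq G)=\Theta(w(F)),
\end{equation}
uniformly in $F$. If $J=o(M)$ then $\Delta=o(M)$, and the right hand side can be replaced by $(1+o(1))\,w(F)$.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Both $\rho^2$ and $\sigma$ are at most $\sum_{|T|=\delta-1}\prod_{u\in T}p_u^2$, the latter by Lemma~\ref{edge}. So if $\Psi\to0$ then (\ref{extra}) holds, and a.a.s.\ $\kappa(G)=\delta$.

Otherwise, pass to a subsequence on which $\Psi=\Omega(1)$. The sum in the definition of $\Psi$ is at most $(\Delta M)^{\delta-1}=o(n^{2\delta-2})$, so $n_\delta\to\infty$. For each pair $\{x,x'\}$ of vertices of degree $\delta$ and each $(\delta-1)$-set $T$ disjoint from it, consider the graph $F$ formed by $xx'$ and all edges between $\{x,x'\}$ and $T$. Let $X$ be the number of choices of $\{x,x'\}$ and $T$ for which $F\subseteq G$. If $X>0$ then $\kappa(G)<\delta$, since $xx'$ is a component of $G-T$. Each $F$ has $2\delta-1$ edges and $M=\Theta(n)$, so (\ref{subgraph}) gives $\mathbb EX=\Theta(\Psi)$.

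If $F\subseteq G$ then $\Gamma[x]=\Gamma[x']=T\cup\{x,x'\}$, so the pair determines $T$. Suppose that another such subgraph, with pair $\{y,y'\}$, shares an edge with $F$. Then $x$ or $x'$ lies in $\Gamma[y]=\Gamma[y']$, and so $y,y'\in\Gamma[x]$. This leaves $O(1)$ possibilities for $\{y,y'\}$. Applying (\ref{subgraph}) to edge-disjoint unions, we conclude that
\[ \mathbb EX^2\leq K\,(\mathbb EX)^2+O(\mathbb EX), \]
where $K=O(1)$, and $K=1+o(1)$ if $J=o(M)$. Hence $\Pr(X>0)\geq(\mathbb EX)^2/\,\mathbb EX^2$ is bounded away from zero. If $J=o(M)$ and $\Psi\to\infty$ then this probability tends to 1, and Lemma~\ref{light} shows that a.a.s.\ $\kappa(G)=\delta-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thresholds}]
Part (c) was proved in Section~\ref{s:vertex}, and part (a) is contained in Lemma~\ref{light}. Under the assumption of (b) we have $\rho=o(1/n)$. Also $\sigma\leq\delta\rho$, as we see by exposing $\{x\}$ and applying Lemma~\ref{edge} to each $(\delta-1)$-subset of $\Gamma(x)\setminus\{x'\}$. So (\ref{extra}) holds, which proves (b).

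It remains to give examples. Each has some vertices of degree $\Delta$, and all other vertices have degree $\delta$, except that one of them has degree $\delta+1$ if this is needed to make $M$ even. Each satisfies $J\leq n-\Delta$ for large $n$, which implies the Erd\H os--Gallai inequalities, so the sequences are graphical. We may assume that $c\leq1/(100\delta)$.

For (b), take $h=\lfloor n/(2\Delta)\rfloor$ vertices of degree $\Delta=\lfloor cn^{1-1/(\delta-1)}\rfloor$. Then $M=O(n)$ and $J\leq n/2+o(n)\leq M/4$, while
\[ \Psi=\Omega\bigl(n^{3-2\delta}(h\Delta^2)^{\delta-1}\bigr)=\Omega\bigl(\Delta^{\delta-1}/n^{\delta-2}\bigr)=\Omega(1). \]
By Theorem~\ref{criterion}, it is not true that a.a.s.\ $\kappa(G)=\delta$.

For (a), take a set $T$ of $\delta-2$ vertices of degree $\Delta=\lfloor cn\rfloor$. Then $J\leq2\delta cn$, so (\ref{subgraph}) applies. Let $X$ be the number of triangles whose three vertices have degree $\delta$ and are adjacent to all of $T$. A given triple of vertices of degree $\delta$ forms such a triangle with probability $\Theta(n^{-3})$, so $\mathbb EX=\Theta(1)$. These triangles are components of $G-T$, so any two are vertex-disjoint, and (\ref{subgraph}) gives $\mathbb EX^2=O(1)$. Hence with probability bounded away from zero we have $X>0$, and therefore $\kappa(G)\leq\delta-2$.
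\end{proof}

\end{document}
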